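\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\wt}[1]{\widetilde{\mathbf{#1}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}[1]{\langle #1\rangle}

\title[Multiply transitive real $(2,3,5)$ distributions]
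{A short proof of the classification of multiply transitive
real $(2,3,5)$ distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 53C15, 53C30}

\begin{document}

\begin{abstract}
We derive the local classification of multiply transitive homogeneous real
$(2,3,5)$ distributions by short hand computations, without passing through the
complex classification. The list consists of Willse's models, with two of them
extended to one-parameter families.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$(2,3,5)$ distribution} is a rank $2$ subbundle $\bD\subset TM$ on a
connected $5$-manifold such that $[\bD,\bD]$ has rank $3$ and $[\bD,[\bD,\bD]]=TM$.
It is \emph{multiply transitive} if its infinitesimal symmetries span every tangent
space and form a Lie algebra of dimension at least $6$. Cartan \cite{Cartan} listed
the complex distributions of this kind, apart from one found by Strazzullo
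\cite{Strazzullo} and by Doubrov and Govorov \cite{DG}. Doubrov and Zelenko \cite{DZ}
treated the real ones with $7$ symmetries. Willse \cite{Willse} obtained a real
classification by taking these lists as given and computing anti-involutions of the
complex models. The \cite{The} later derived both the complex and the real
classification, including their completeness, from the normal Cartan connection, the
structure theory of $\mathrm G_2$, and an explicit description of the module in which
the full curvature takes values.

We give a more elementary proof, carried out over $\R$ from the start. The three
families in the statement are defined in \eqref{eq:D}, \eqref{eq:N7} and
\eqref{eq:N6}.

\begin{theoremA}
Up to local equivalence, the multiply transitive homogeneous real $(2,3,5)$
distributions are the flat distribution and the following:
\begin{center}
\begin{tabular}{lcll}
\toprule
model & symmetries & parameters & equivalences\\
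\midrule
$\sN_7(r,s)$ & $7$ & $9r^2\neq100s$ & $(r,s)\sim(cr,c^2s)$, $c>0$\\
$\sN_6(\beta)$ & $6$ & $\beta=\pm1$ & none\\
$\sD^{-}(r,s)$ & $6$ & $9r^2\neq100s$ & $(r,s)\sim(cr,c^2s)$, $c>0$\\
$\sD^{+}(r,s)$ & $6$ & $9r^2\neq100s$ & $(r,s)\sim(cr,c^2s)$, $c\neq0$\\
\bottomrule
\end{tabular}
\end{center}
Here $r,s\in\R$, and there are no further local equivalences among these models.
\end{theoremA}

This is \cite[Theorem A]{Willse}, with one necessary correction. The tables there
contain just two distributions with symmetry algebra $\fso_{1,3}$, whereas there are
two one-parameter families of them, the models $\sD^\pm(r,s)$ with $r^2<4s$. So the
statement in \cite{Willse} is not true exactly as printed. In
Section~\ref{sec:identification} we match the two lists entry by entry and show that
this is the only difference. We claim no priority for these families; compare the
real classification in \cite{The}.

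We quote two geometric facts, both about the Cartan quartic: it vanishes only for the
flat distribution, and it can be computed along abnormal extremals. The second fact
serves only to discard the flat members of explicit families. The rest is linear
algebra and the representation theory of $\fsl_2$. We need no root data for
$\mathrm G_2$, no curvature component other than the quartic, and no classification of
real forms.

Three observations keep the computations short. First, a derivation of the full
symmetry algebra that preserves the model is induced by an element of the isotropy
algebra. This lets us diagonalize, and it excludes cases by producing an extra
symmetry. Second, all models whose quartic has two double roots are given by one
formula: the Killing algebra of a surface of constant curvature $\kappa$, where
$\kappa$ is a formal root of a real quadratic polynomial. Third, nilpotent isotropy
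forces an $\fsl_2$-triple, which determines the remaining brackets.

The division into cases by root type goes back to \cite{Cartan}, and we follow
\cite{The} in organizing it by the annihilator of the quartic.
Lemma~\ref{lem:faithful} is the prolongation-rigidity of \cite{KT,The}, for which we
include a direct proof. The description of $\sN_7(r,s)$ by an even quartic polynomial
and a Heisenberg algebra is due to \cite{DK,DZ}. The flatness test of
Lemma~\ref{lem:test} rests on \cite{Zelenko,DZ}, and Hwang and The \cite{HT} computed
the underlying projective curves for the complex models.

\section{The geometry of $(2,3,5)$ distributions}

\subsection{The Cartan quartic}
The \emph{flat} distribution is the one associated with the equation $z'=(y'')^2$. Its
symmetry algebra is the split real form of $\mathfrak g_2$, acting transitively.

\begin{Theorem}[{\cite{Cartan}; see also \cite[Section 4.3.2]{CS}}]\label{thm:Cartan}
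Let $(M,\bD)$ be a $(2,3,5)$ distribution. The germs of infinitesimal symmetries at a
point form a Lie algebra of dimension at most $14$, and an infinitesimal symmetry on a
connected open set is determined by its germ at one point. There is a section $A$ of
$S^4\bD^*$, preserved by all local equivalences, that vanishes identically iff $\bD$
is locally equivalent to the flat distribution.
\end{Theorem}

\subsection{Abnormal extremals}
Let $\pi\colon\mathbb P\bD\to M$ be the bundle of lines in $\bD$. Take nowhere
vanishing local vector fields $\mathcal X,\mathcal Y$ on $\mathbb P\bD$ such that
$\mathcal Y$ is vertical and $\pi_*\mathcal X_\ell$ spans $\ell$ at each point $\ell$.
Put $\mathcal Y_i=(\ad\mathcal X)^i\mathcal Y$. Then
$\mathcal X,\mathcal Y_0,\dots,\mathcal Y_3$ span a canonical hyperplane field, whose
characteristic curves are the projectivized \emph{abnormal extremals}. Thus
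$\mathcal X$ is tangent to these curves iff $\mathcal Y_4$ lies in the hyperplane
field. In that case, pulling $\mathcal Y$ back by the flow of $\mathcal X$ and reducing
modulo $\mathcal X$ attaches to each extremal a curve in $\R\mathbb P^3$.

\begin{Theorem}[{\cite{Zelenko}; in this form, \cite[Sections 1--5]{DZ}}]
\label{thm:Zelenko}
The Wilczynski invariant of degree $4$ of this curve, evaluated on $\mathcal X$, is a
nonzero constant multiple of $A(\pi_*\mathcal X)$. In particular, if
$\mathcal Y_4-r\mathcal Y_2+s\mathcal Y_0\equiv0 \bmod \mathcal X$ for constants
$r,s$, then $A(\pi_*\mathcal X)=0$ iff $9r^2=100s$.
\end{Theorem}

The second sentence is the classical fact that the invariant of the equation
$f''''-rf''+sf=0$ is a nonzero multiple of $9r^2-100s$; see \cite[Section 2.3]{HT}.

\section{Homogeneous distributions}

\subsection{Algebraic models}
An \emph{(algebraic) model} $(\fh,\fk;\fd)$ consists of a real Lie algebra $\fh$, a
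subalgebra $\fk$ of codimension $5$, and a subspace $\fd\supset\fk$ with
$\dim\fd/\fk=2$ and $[\fk,\fd]\subset\fd$, subject to the following genericity
condition. If $x,y\in\fd$ project to a basis of $\fd/\fk$ and $z=[x,y]$, then
\begin{equation}\label{eq:generic}
x,\quad y,\quad z,\quad [x,z],\quad [y,z]\qquad\text{project to a basis of }\fh/\fk .
\end{equation}
An \emph{equivalence} of models is a Lie algebra isomorphism respecting $\fk$ and
$\fd$. We write $\rho$ for the representation of $\fk$ on $\fd/\fk$, and
$\Span{\cdots}$ for real linear span. By \eqref{eq:generic}, if $\rho(\xi)$ has
eigenvalues $a,b$, then the eigenvalues of $\ad\xi$ on $\fh/\fk$ are
\begin{equation}\label{eq:weights}
a,\quad b,\quad a+b,\quad 2a+b,\quad a+2b .
\end{equation}

A model determines a germ of an invariant $(2,3,5)$ distribution on the corresponding
local homogeneous space. Its quartic $A\in S^4(\fd/\fk)^*$ is annihilated by
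$\rho(\fk)$. A subalgebra $\fh'$ with $\fh'+\fk=\fh$ gives a \emph{submodel}
$(\fh',\fk\cap\fh';\fd\cap\fh')$, which determines the same germ.

The action defines a homomorphism from $\fh$ to the algebra of germs of infinitesimal
symmetries. Its kernel is the largest ideal of $\fh$ contained in $\fk$, so it is
injective whenever $\rho$ is. We call the model \emph{full} if this homomorphism is an
isomorphism. By Theorem~\ref{thm:Cartan}, every homogeneous distribution has a full
model, and $\fk\ne0$ in the multiply transitive case. Two homogeneous distributions
are locally equivalent iff their full models are equivalent. Our task is therefore to
classify the full models with $\fk\neq0$ and $A\neq0$.

\subsection{The isotropy algebra}

\begin{Lemma}\label{lem:faithful}
In a full model with $A\ne0$, the representation $\rho$ is injective.
\end{Lemma}

\begin{proof}
Let $\xi\in\ker\rho$, take $z$ as in \eqref{eq:generic}, and put $\fd'=\fd\oplus\R z$.
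We have $[\xi,\fd]\subset\fk$, so the Leibniz rule gives $[\xi,\fd']\subset\fd$ and
then $[\xi,\fh]\subset\fd'$. For $a,b\in\fd$ define
\[
\varphi(a)=\rho([\xi,a]),\qquad \theta(a)=\tr\varphi(a),\qquad
[\xi,[b,z]]\equiv\psi(b)z \mod\fd .
\]
The linear maps $\varphi,\theta,\psi$ descend to $\fd/\fk$. Applying $\ad\xi$ to
$[a,[b,z]]$ gives, modulo $\fd'$,
\[
0\equiv[[\xi,a],[b,z]]+[a,[\xi,[b,z]]]
 \equiv[\varphi(a)b+\theta(a)b+\psi(b)a,\;z].
\]
By \eqref{eq:generic}, $\varphi(a)b+\theta(a)b+\psi(b)a=0$ in $\fd/\fk$. Taking the
trace in $b$ yields $\psi=-3\theta$, so $\varphi(a)b=3\theta(b)a-\theta(a)b$.

If $\theta(a)=1$ for some $a$, then $\varphi(a)$ has eigenvalues $2,-1$. Its
eigenvalues on quartics are then $4-3i$ for $i=0,\dots,4$, so it cannot annihilate
$A$. Hence $\theta=0$ and $\varphi=0$, that is, $[\ker\rho,\fd]\subset\ker\rho$. Since
$\fd$ generates $\fh$, the subspace $\ker\rho\subset\fk$ is an ideal of $\fh$, and so
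it is zero.
\end{proof}

\begin{Lemma}\label{lem:derivation}
In a full model with $A\neq0$, every derivation $\delta$ of $\fh$ that preserves $\fk$
and $\fd$ equals $\ad\xi$ for some $\xi\in\fk$. Moreover, if $\xi\in\fk$ and
$\rho(\xi)$ is semisimple, then $\ad\xi$ is semisimple on $\fh$.
\end{Lemma}

\begin{proof}
The given model is a submodel of
$(\R\delta\ltimes\fh,\R\delta\oplus\fk;\R\delta\oplus\fd)$. By fullness, the action of
the larger model defines a homomorphism $\R\delta\ltimes\fh\to\fh$ that is the
identity on $\fh$ and sends $\delta$ into $\fk$. This proves the first claim.

The nilpotent part of $\ad\xi$ is a derivation preserving $\fk$ and $\fd$, so it
equals $\ad\xi'$ with $\xi'\in\fk$. If $\rho(\xi)$ is semisimple then $\rho(\xi')=0$,
and $\xi'=0$ by Lemma~\ref{lem:faithful}.
\end{proof}

\begin{Lemma}\label{lem:cases}
In a full model with $A\ne0$ and $\fk\neq0$, exactly one of the following holds.
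\begin{enumerate}
\item[(a)] $\fk=\R B$, and $\rho(B)$ has eigenvalues $1,-3$.
\item[(b)] $\fk=\R J$, and $\rho(J)$ is tracefree with $\rho(J)^2=\eps=\pm1$.
\item[(c)] $\fk=\R E$ or $\fk=\Span{E,n}$, where $\rho(E)$ has eigenvalues $0,1$,
$\rho(n)\ne0$ is nilpotent, and $[E,n]=n$.
\item[(d)] $\fk=\R n$, and $\rho(n)\neq0$ is nilpotent.
\end{enumerate}
Case \textup{(b)} occurs iff $A$ has two double roots.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:faithful}, $\fk$ embeds in the annihilator of $A$, which preserves
each complex root line. If there are at least three distinct roots, the annihilator
consists of scalars and hence is zero. If there are two, of multiplicities $(3,1)$ or
$(2,2)$, it is the line described in (a) or (b), respectively. If $A=\pm\ell^4$, it is
the $2$-dimensional algebra of endomorphisms with image in $\ker\ell$, and its nonzero
subalgebras are those in (c) and (d).
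\end{proof}

\subsection{A flatness test}

\begin{Lemma}\label{lem:test}
Let $(\fh,\R n;\fd)$ be a model with $\dim\fh=6$, and let $x\in\fd$ be such that
$x,[x,n]$ project to a basis of $\fd/\R n$. Suppose that $\chi(\ad x)n\in\R x$ for a
polynomial $\chi$ with $\chi(t+m)=t^4-rt^2+s$, where $m,r,s\in\R$. Then the model is
flat iff $9r^2=100s$.
\end{Lemma}

\begin{proof}
Since $x$ is not an eigenvector of $\rho(n)$, the orbit map through the line spanned
by $x$ identifies a local group with Lie algebra $\fh$ with an open subset of
$\mathbb P\bD$. Regard $x$ and $n$ as left-invariant vector fields, and choose a
function $\tau$ with $x\cdot\tau=1$. Then $\mathcal X=x$ and $\mathcal Y=e^{-m\tau}n$
satisfy the hypotheses of Theorem~\ref{thm:Zelenko}, so $A(x)=0$ iff $9r^2=100s$. If
$A(x)=0$, then $A$ vanishes on the infinitely many lines spanned by the vectors
$\exp(t\rho(n))x$, and so $A=0$.
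\end{proof}

\section{Multiply transitive homogeneous real distributions}

We take the cases of Lemma~\ref{lem:cases} in turn.

\subsection{A triple root}

\begin{Proposition}\label{prop:III}
Case \textup{(a)} does not occur.
\end{Proposition}

\begin{proof}
By \eqref{eq:weights}, $\ad B$ has six distinct eigenvalues. Take eigenvectors
$x,y\in\fd$ for $1$ and $-3$. Then $z=[x,y]$, $u=[x,z]$, $w=[y,z]$ are eigenvectors
for $-2,-1,-5$. Comparing eigenvalues shows that the remaining brackets among these
five elements vanish, except possibly $[x,u]=aB$ and $[z,u]=by$.

Commutators act tracelessly and $\tr\ad B=-10$, so $a=0$. Then
$bz=[x,[z,u]]=[u,u]+[z,[x,u]]=0$, so $b=0$. Thus $\fh$ is graded, with $B,x,y,z,u,w$
in degrees $0,1,1,2,3,3$. The grading derivation preserves $\fk$ and $\fd$ and is the
identity on $\fd/\fk$. Since $\fk=\R B$, this contradicts Lemma~\ref{lem:derivation}.
\end{proof}

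\subsection{The models $\sD^\eps(r,s)$}
Fix $\eps=\pm1$ and $r,s\in\R$, and let $R=\R[\kappa]/(\kappa^2-r\kappa+s)$. Let $\fh$
be the Lie algebra over $R$ with basis $J,x,y$ and brackets
\begin{equation}\label{eq:D}
\boxed{\;[J,x]=y,\qquad[J,y]=\eps x,\qquad[x,y]=\kappa J,\qquad
\fk=\R J,\qquad\fd=\Span{J,x,y}.\;}
\end{equation}
Regarding $\fh$ as a $6$-dimensional real Lie algebra, we obtain a model
$\sD^\eps(r,s)$.

\begin{Proposition}\label{prop:D}
A model with $\fk$ as in \textup{(b)} and $\ad J$ semisimple is equivalent to some
$\sD^\eps(r,s)$. The pair $(r,s)$ is determined exactly up to
$(r,s)\mapsto(cr,c^2s)$, where $c>0$ if $\eps=-1$ and $c\neq0$ if $\eps=1$. The model
$\sD^\eps(r,s)$ is flat iff $9r^2=100s$.
\end{Proposition}

\begin{proof}
By \eqref{eq:weights}, $\fh=\fh_0\oplus\fh_1$, where $\fh_0=\ker\ad J$ has dimension
$2$ and $j=\ad J|_{\fh_1}$ satisfies $j^2=\eps$. As $\pm2\sqrt\eps$ are not
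eigenvalues of $\ad J$, we have $[\fh_1,\fh_1]\subset\fh_0$. Choose a nonzero
$x\in\fd\cap\fh_1$ that is not an eigenvector of $j$, and put
\[
y=jx,\qquad z=[x,y],\qquad K=j^{-1}\circ\ad z|_{\fh_1}.
\]
Then $\fh_0=\Span{J,z}$ is abelian, $K$ commutes with $j$, and by \eqref{eq:generic}
the elements $x,y,Kx,Ky$ form a basis of $\fh_1$.

For $a,b\in\fh_1$, both $J$ and $z$ commute with $[a,b]$. Hence
$[Ka,jb]=-[jKa,b]=[a,jKb]$, and since $j$ is invertible,
\begin{equation}\label{eq:symmetric}
[Ka,b]=[a,Kb]\qquad\text{for all }a,b\in\fh_1 .
\end{equation}
In particular $[x,Kx]=[y,Ky]=0$. Define $r,s$ by $[Kx,y]=[x,Ky]=rz-sJ$. The Jacobi
identity gives
\[
jK^2x=[[x,y],Kx]=[x,[y,Kx]]=[rz-sJ,x]=j(rK-s)x .
\]
Since $x$ generates $\fh_1$ under $j$ and $K$, we get $K^2=rK-s$. By
\eqref{eq:symmetric}, the last bracket is $[Kx,Ky]=r(rz-sJ)-sz$. These are the
relations of \eqref{eq:D}, with $z,Kx,Ky$ in the roles of $\kappa J,\kappa x,\kappa y$.

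The only freedom in this construction is to replace $J$ by $\pm J$, and $x$ by $ax+by$
with $c=a^2-\eps b^2\neq0$. This replaces $z$ by $\pm cz$ and $K$ by $cK$, which gives
the stated equivalences.

Finally, in \eqref{eq:D} the elements $(\ad x)^iJ$ for $i=0,\dots,4$ are
$J,\,-y,\,-\kappa J,\,\kappa y,\,\kappa^2J$. So Lemma~\ref{lem:test} applies with
$\chi=t^4+rt^2+s$.
\end{proof}

\subsection{The models $\sN_7(r,s)$}
Let $\chi=t^4-rt^2+s$ and $V=\R[t]/(\chi)$. For $f,g\in V$, let $\omega(f,g)$ be the
coefficient of $t^3$ in the remainder of $f(-t)g(t)$ modulo $\chi$. Since $\chi$ is
even, $\omega$ is a well-defined skew form, and $\omega(tf,g)+\omega(f,tg)=0$. Define
the model $\sN_7(r,s)$ on $\fh=\Span{E,F}\oplus V\oplus\R w$ by
\begin{equation}\label{eq:N7}
\boxed{\begin{gathered}
{}[E,f]=f,\qquad[E,w]=2w,\qquad[F,f]=tf,\qquad[f,g]=\omega(f,g)w,\\
\fk=\Span{E,1},\qquad\fd=\Span{E,1,F,t}.
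\end{gathered}}
\end{equation}
Here $f,g\in V$, and the brackets not listed are zero. The algebra $\fh$ is solvable.

\begin{Proposition}\label{prop:N7}
A model with $\fk$ as in \textup{(c)} and $\ad E$ semisimple is equivalent to some
$\sN_7(r,s)$ if $\dim\fk=2$, and to a proper submodel of one if $\dim\fk=1$. The model
$\sN_7(r,s)$ is flat iff $9r^2=100s$. Two nonflat models $\sN_7(r,s)$ and
$\sN_7(r',s')$ are equivalent iff $(r',s')=(cr,c^2s)$ for some $c>0$.
\end{Proposition}

\begin{proof}
By \eqref{eq:weights}, the eigenspaces of $\ad E$ give a grading
$\fh=\fh_0\oplus\fh_1\oplus\fh_2$ with $\dim\fh_0=2$, $\dim\fh_1=2+\dim\fk$ and
$\fh_2=\R w$. Moreover $\fd=\fh_0\oplus(\fd\cap\fh_1)$. Choose $F\in\fh_0\setminus\R E$
and add a multiple of $E$ to it so that $[F,w]=0$. Writing $[f,g]=\omega(f,g)w$
defines an $\ad F$-invariant skew form $\omega$ on $\fh_1$.

Let $v_0=n$ if $\dim\fk=2$, and otherwise let $v_0$ span $\fd\cap\fh_1$. Put
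$v_i=(\ad F)^iv_0$ and $m_i=\omega(v_0,v_i)$. Then
$\omega(v_i,v_k)=(-1)^im_{i+k}$, so skew-symmetry gives $m_i=0$ for all even $i$.

\smallskip\noindent\textbf{Case: $\dim\fk=2$.}
Since $[E,n]=n$, the map $\rho(n)$ sends the kernel of $\rho(E)$ onto its image, so
$F,v_1$ project to a basis of $\fd/\fk$. By \eqref{eq:generic}, $v_0,\dots,v_3$ is a
basis of $\fh_1$ and $m_3\neq0$. We scale $w$ so that $m_3=1$. Also $m_1=0$, because
$[n,v_1]\in\fd\cap\fh_2=0$. Write $v_4=\sum_{i=0}^3a_iv_i$. Then
\[
0=m_4=a_3,\qquad m_5=a_2,\qquad 0=m_6=a_1 .
\]
Thus $v_i\mapsto t^i$ identifies the model with $\sN_7(a_2,-a_0)$.

\smallskip\noindent\textbf{Case: $\dim\fk=1$.}
Now \eqref{eq:generic} shows that $v_0,v_1,v_2$ is a basis of $\fh_1$, and that we may
scale $w$ so that $m_1=1$. Write $v_3=av_2+bv_1+a_0v_0$. Then $m_3=b$ and
$0=m_4=ab+a_0$. So $\ad F$ has characteristic polynomial $(t-a)(t^2-b)$ on $\fh_1$,
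and this polynomial determines the model.

Consider \eqref{eq:N7} for $\chi=(t^2-a^2)(t^2-b)$. The subalgebra
$\Span{E,F}\oplus(t+a)V\oplus\R w$ is complementary to the line spanned by $1\in V$,
so it gives a submodel with isotropy $\R E$. This submodel has the same characteristic
polynomial, and hence is equivalent to the given model.

\smallskip
For flatness, apply Lemma~\ref{lem:test} to the submodel $\R F\oplus V\oplus\R w$ of
$\sN_7(r,s)$, with $x=F$ and $n=1$. For the last claim, the elements $\xi$ of
\eqref{eq:N7} with $\tr\ad\xi=0$ are those of the form $\xi\in bF+V+\R w$ with
$b\in\R$. For these, $\ad\xi$ has characteristic polynomial
$t^3(t^4-b^2rt^2+b^4s)$. So an equivalence of nonflat models forces
$(r',s')=(b^2r,b^4s)$ with $b\neq0$. Conversely, replacing $F$ by $bF$ realizes this
change of parameters.
\end{proof}

\subsection{The models $\sN_6(\beta)$}
Let $X,H,Y$ be the basis of $\fsl_2$ with $[X,Y]=H$, $[H,X]=2X$, $[H,Y]=-2Y$. Let
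$S,T$ be the basis of its standard representation with $[H,S]=S$ and $[Y,S]=T$, and
let $U$ span a trivial representation. For $\beta\in\R$ define $\sN_6(\beta)$ by
\begin{equation}\label{eq:N6}
\boxed{\begin{gathered}
\fh=\fsl_2\ltimes\Span{S,T,U},\qquad[S,T]=\beta U,\qquad[U,S]=[U,T]=0,\\
\fk=\R X,\qquad\fd=\Span{X,H,Y+S+U}.
\end{gathered}}
\end{equation}
With $x=Y+S+U$ we have $[H,x]=-2Y+S$, $[H,[H,x]]=4Y+S$ and $[x,[H,x]]=3T$, so this is
a model.

\begin{Proposition}\label{prop:N6}
A full model with $A\neq0$ in case \textup{(d)} is equivalent to some $\sN_6(\beta)$.
The model $\sN_6(\beta)$ is flat iff $\beta=0$. Two nonflat models $\sN_6(\beta)$ and
$\sN_6(\beta')$ are equivalent iff $\beta\beta'>0$.
\end{Proposition}

\begin{proof}
Choose $x\in\fd$ with $[x,n]\notin\fk$. Write $a'=[x,a]$ for $a\in\fh$, and put
$v_0=n$, $v_{i+1}=v_i'$ and $w=[v_1,v_2]$. By \eqref{eq:generic},
$x,v_0,\dots,v_3,w$ is a basis of $\fh$. Since $\rho(n)^2=0$, we have
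$[v_0,v_1]\in\R v_0$.

\smallskip\noindent\textbf{Step 1: $[v_0,v_1]\neq0$.}
Suppose that $[v_0,v_1]=0$. Differentiating twice gives $[v_0,v_2]=0$ and
$[v_0,v_3]=-w$, and then also $[v_0,w]=0$. Replacing $x$ by $x+\sigma v_0$ leaves
$v_1,v_2,v_3,w$ unchanged and subtracts $\sigma w$ from $v_4$. So we may assume that
\[
v_4=2\mu x+a_0v_0+a_1v_1+a_2v_2+2\tau v_3 .
\]
Differentiating $[v_1,v_2]=w$ and $[v_0,v_3]=-w$ gives $w'=[v_1,v_3]$ and
$2w'=-[v_0,v_4]$. Hence
\[
w'=[v_1,v_3]=\mu v_1+\tau w .
\]
From $[v_{i+1},w]=[v_i,w]'-[v_i,w']$ we obtain successively
\[
[v_1,w]=0,\qquad[v_2,w]=0,\qquad[v_3,w]=\mu w .
\]
In the same way, $[v_2,v_3]=[v_1,v_3]'-[v_1,v_4]=3\mu v_2-\tau w'-a_2w$. The Jacobi
identity now reads
\[
\mu w=[v_3,[v_1,v_2]]=[[v_3,v_1],v_2]+[v_1,[v_3,v_2]]=-\mu w-3\mu w ,
\]
so $\mu=0$. The brackets we have listed then show that $\fh$ is graded, with $x$ in
degree $0$, $v_0,\dots,v_3$ in degree $1$, and $w$ in degree $2$. The grading
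derivation preserves $\fk$ and $\fd$ and is not nilpotent on $\fd/\fk$. This
contradicts Lemma~\ref{lem:derivation}.

\smallskip\noindent\textbf{Step 2: the brackets.}
By Step 1, we can rescale $x$ so that $X=n$ and $H=[X,x]$ satisfy $[H,X]=2X$. We use
Morozov's lemma \cite[Chapter III, Lemma 7]{Jacobson}: in any finite-dimensional Lie
algebra of characteristic zero, if $[H,X]=2X$ and $H$ lies in the image of $\ad X$,
then there is a $Y$ with $[X,Y]=H$ and $[H,Y]=-2Y$. So $\fh=\fsl_2\oplus W$ for a
$3$-dimensional $\fsl_2$-module $W$. Since $[X,x-Y]=0$, after adding a multiple of $X$
to $x$ we have $x=Y+x_0$, where $x_0\in W$ is a sum of highest weight vectors.

By \eqref{eq:generic}, the elements $x$, $[H,x]$, $[H,[H,x]]$ are independent. So
$x_0$ has nonzero components of at least two different weights. As $\dim W=3$, the
module $W$ is the sum of the standard and the trivial representation, and $x_0=S+U$
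with $S\neq0$ of weight $1$ and $U\ne0$ invariant. Put $T=[Y,S]$. Equivariance of the
bracket gives
\[
[S,T]=\beta U,\qquad[U,S]=\alpha S,\qquad[U,T]=\alpha T
\]
for some $\alpha,\beta\in\R$. Since $0=[U,[S,T]]=2\alpha\beta U$, we have
$\alpha\beta=0$.

\smallskip\noindent\textbf{Step 3: flatness.}
Now take $x=Y+S+U+\sigma X$ with $\sigma\in\R$. The elements $v_i=(\ad x)^iX$ are
\begin{gather*}
v_0=X,\qquad v_1=-H,\qquad v_2=-2Y+S+2\sigma X,\qquad
v_3=3T+\alpha S+4\sigma v_1,\\
v_4=3\beta U+4\alpha T+(3\sigma+\alpha^2)S+4\sigma v_2 .
\end{gather*}
If $\beta=0$, choose $\sigma=\alpha^2/9$. Then
$v_4=\frac43\alpha(v_3-4\sigma v_1)+4\sigma v_2$, so Lemma~\ref{lem:test} applies with
\[
\chi(t)=t\bigl(t-\tfrac43\alpha\bigr)\bigl(t^2-\tfrac49\alpha^2\bigr),\qquad
\chi\bigl(t+\tfrac13\alpha\bigr)=t^4-\tfrac{10}9\alpha^2t^2+\tfrac19\alpha^4 ,
\]
and the model is flat. If $\beta\neq0$, then $\alpha=0$ and the model is
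$\sN_6(\beta)$. Choose $\sigma=\frac32\beta$. Since $2U+3S=2x+v_2-4\sigma v_0$, we get
\[
v_4\equiv\tfrac{15}2\beta v_2-9\beta^2v_0\mod x .
\]
As $9(\frac{15}2)^2\neq900$, the model is not flat.

\smallskip\noindent\textbf{Step 4: equivalences.}
An equivalence $\phi\colon\sN_6(\beta)\to\sN_6(\beta')$ of nonflat models preserves
$\R X$ and $[\fk,\fd]=\Span{X,H}$. So $\phi X=cX$ with $c\neq0$, and
$\phi H\in H+\R X$. After composing with some $\exp(b\ad X)$ we have $\phi H=H$. Then
$\phi$ preserves the weight spaces of $H$ as well as the center $\R U$, and
$\phi Y=Y/c$. Preserving $\fd$ forces $\phi S=S/c$ and $\phi U=U/c$, whence
$\phi T=T/c^2$. These formulas define an equivalence iff $\beta'=c^2\beta$.
\end{proof}

\subsection{Proof of Theorem A}
Consider the full model of a nonflat multiply transitive distribution. By
Lemma~\ref{lem:derivation}, $\ad J$ is semisimple in case (b) of
Lemma~\ref{lem:cases}, and $\ad E$ is semisimple in case (c). In \eqref{eq:D},
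\eqref{eq:N7} and \eqref{eq:N6} the representation $\rho$ is injective, so these
algebras embed in the corresponding symmetry algebras. In particular, a proper
submodel of $\sN_7(r,s)$ is not full. Propositions~\ref{prop:III}--\ref{prop:N6} now
show that the model is one of those listed.

Conversely, the listed models are nonflat, and we check that they are full. By
Lemma~\ref{lem:cases}, a nonflat homogeneous distribution has at most $7$ symmetries,
so $\sN_7(r,s)$ is full. By Proposition~\ref{prop:N7}, a $7$-dimensional symmetry
algebra is solvable and so cannot contain $\fsl_2$. Hence $\sN_6(\pm1)$ is full. The
quartic of $\sD^\eps(r,s)$ is annihilated by $\rho(J)$, so it has two double roots,
and by Lemma~\ref{lem:cases} this model is full as well.

Thus local equivalence of the listed distributions amounts to equivalence of the
listed models. The four rows of Theorem A are distinguished by the conjugacy class of
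$\rho(\fk)$, and the equivalences within each row are given by
Propositions~\ref{prop:D}--\ref{prop:N6}.\qed

\section{Identification with the earlier list}\label{sec:identification}

Boldface names and basis elements below are those of \cite{Willse}. We take the
definitions of its models from the text of \cite[Section 5]{Willse}, since a few table
entries there contain misprints. The model $\mb O^\R$ is the flat one.

\subsection{A quadruple root}
The models $\mb{N.7}^\bullet_\Lambda$ are the distributions spanned by
\[
\partial_q\qquad\text{and}\qquad
\partial_x+p\,\partial_y+q\,\partial_p+(q^2+rp^2+sy^2)\,\partial_z
\]
in coordinates $(x,y,p,q,z)$, where $9r^2\neq100s$. Their symmetries include
$F=\partial_x$, $\partial_z$,
$E=-(y\partial_y+p\partial_p+q\partial_q+2z\partial_z)$, and
\[
\xi_f=f\partial_y+f'\partial_p+f''\partial_q
      +2\bigl(f''p+(rf'-f''')y\bigr)\partial_z
\]
for each solution $f(x)$ of $f''''-rf''+sf=0$. At the origin these form a model as in
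Proposition~\ref{prop:N7}, with $\dim\fk=2$ and $\fh_1=\{\xi_f\}$. Since
$[F,\xi_f]=\xi_{f'}$, this model is $\sN_7(r,s)$. The label
$\mb{N.7}^\bullet_\Lambda$ records $\Lambda=64s/(100s-9r^2)$ and the signs of $r$ and
$s$, which together determine exactly the class of $(r,s)$ in Theorem A.

The model $\mb{N.6}^-$ is $\sN_6(1)$ by definition. Reversing the signs of
$\mb S,\mb T,\mb U$ identifies $\mb{N.6}^+$ with $\sN_6(-1)$.

\subsection{Two double roots}
Let $\kappa_1,\kappa_2$ be the roots of $\kappa^2-r\kappa+s$. Then
\[
9r^2-100s=(9\kappa_1-\kappa_2)(\kappa_1-9\kappa_2).
\]
By Theorem A, the models $\sD^\eps(r,s)$ are classified by the unordered pairs of real
or complex conjugate roots for which this product is nonzero, up to a common real
factor, which must be positive if $\eps=-1$. Table~\ref{table} lists each such class
once.

To identify a model of \cite{Willse}, take $J$ and $x$ from the table and compute
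$z=[x,[J,x]]$. The roots are the eigenvalues of the operator $K$ in the proof of
Proposition~\ref{prop:D}. For example, $\mb{D.6}^6_\lambda$ gives
$z=\mb C+\lambda\mb C'$, with roots $1,\lambda$, and $\mb{D.6}^3_\ast$ gives
$z=(1-\eta)^2J$, with a double positive root. The other rows are equally immediate.

Exactly two rows have no counterpart in \cite{Willse}. In both, $R\cong\C$, so $\fh$
is $\fsl_2(\C)\cong\fso_{1,3}$ regarded as a real Lie algebra. For instance, the first
of them is
\[
\fh=\fsl_2(\C),\qquad\fk=\R H,\qquad\fd=\Span{H,X,e^{i\theta}Y},
\qquad0<\theta<\tfrac\pi2 .
\]
Their complexifications are the models $\mb{D.6}_\lambda$ with $\lambda=e^{2i\theta}$.
The discussion in \cite[Section 5.6]{Willse} is restricted to real $\lambda$. But
$\lambda$ is defined only up to inversion, and an anti-involution exchanging the two
simple summands requires $\bar\lambda=1/\lambda$ instead. Adding these two rows to the
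tables of \cite{Willse} therefore gives precisely the list in Theorem A.

\begin{Remark}
For distinct real roots we have $R\cong\R\times\R$, and \eqref{eq:D} is the direct sum
of the Killing algebras of two surfaces of constant curvatures $\kappa_1$ and
$\kappa_2$. These are Riemannian if $\eps=-1$ and Lorentzian if $\eps=1$. The model
describes one surface rolling on the other \cite[Section 7]{Willse}, and the
factorization above recovers the exceptional curvature ratio $9:1$ \cite{BM}.
\end{Remark}

\appendix
\section{Classification table}

In Table~\ref{table} we write the algebras of the models $\mb{D.6}_\ast$ using a
scalar $\eta$ with $\eta^2=0$, so that $\mb W_1=\eta\mb X$, $\mb W_2=\eta\mb Y$,
$\mb W_3=-\eta\mb H$, $\mb W_{\mb A}=\eta\mb A$, and so on. We write
$\fso_{1,3}=\fso_3\otimes\C$, with $\mb D_{\mb A}=i\mb A$, and so on. (Thus
$[\mb D_{\mb A},\mb D_{\mb B}]=-\mb C$; the opposite sign, printed in \cite{Willse},
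would give $\fso_4$.) In every row, $\fk=\R J$ and $\fd=\Span{J,x,[J,x]}$.

\begin{table}[ht]
\caption{The nonflat models $\sD^\eps(r,s)$. The roots are given up to the permitted
scaling. Throughout, $\lambda\in\R\setminus\{0,\frac19,1,9\}$.}\label{table}
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clllll}
\toprule
$\eps$ & roots & parameter & name in \cite{Willse} & $J$ & $x$\\
\midrule
$+$ & $1,\lambda$ & $\lambda\sim1/\lambda$ & $\mb{D.6}^{2-}_\lambda$
 & $\frac12(\mb H+\mb H')$ & $\mb X-\lambda\mb X'+\mb Y-\mb Y'$\\
$+$ & $1,0$ & & $\mb{D.6}^1_\infty$
 & $\frac12\mb H+\mb Z$ & $\mb X+\mb V_1+\mb Y+\mb V_2$\\
$+$ & $1,1$ & & $\mb{D.6}^{1-}_\ast$
 & $\frac12(\mb X+\mb Y)$ & $(1+2\eta)\mb H$\\
$+$ & $\pm i$ & & $\mb{D.6}^{3-}_{-1}$
 & $i\mb C$ & $(1+i)(\mb A+\mb B)$\\
$+$ & $e^{\pm i\theta}$ & $0<\theta<\frac\pi2$ & absent
 & $\frac12\mb H$ & $\mb X+e^{i\theta}\mb Y$\\
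\midrule
$-$ & $1,\lambda$ & $\lambda>0$, $\lambda\sim1/\lambda$ & $\mb{D.6}^6_\lambda$
 & $\mb C+\mb C'$ & $\mb A-\sqrt\lambda\,\mb A'$\\
$-$ & $-1,-\lambda$ & $\lambda>0$, $\lambda\sim1/\lambda$ & $\mb{D.6}^{2+}_\lambda$
 & $\wt H+\wt H'$ & $\wt X+\sqrt\lambda\,\wt X'$\\
$-$ & $-1,-\lambda$ & $\lambda<0$ & $\mb{D.6}^4_\lambda$
 & $\wt H+\mb C$ & $\wt X+\sqrt{-\lambda}\,\mb A$\\
$-$ & $1,0$ & & $\mb{D.6}^4_\infty$
 & $\mb C+\hat{\mb Z}$ & $\mb A+\mb V_1$\\
$-$ & $-1,0$ & & $\mb{D.6}^2_\infty$
 & $\frac12(\mb X-\mb Y)+\hat{\mb Z}$ & $\sqrt2(\mb X+\mb Y)-\mb V_1-\mb V_2$\\
$-$ & $1,1$ & & $\mb{D.6}^3_\ast$
 & $\mb C$ & $(1-\eta)\mb A$\\
$-$ & $-1,-1$ & & $\mb{D.6}^{1+}_\ast$
 & $\frac12(\mb X-\mb Y)$ & $(1-2\eta)(\mb X+\mb Y)$\\
$-$ & $\pm i$ & & $\mb{D.6}^{3+}_{-1}$
 & $\mb C$ & $(1+i)\mb A$\\
$-$ & $e^{\pm i\theta}$ & $0<\theta<\pi$, $\theta\neq\frac\pi2$ & absent
 & $\mb C$ & $e^{i\theta/2}\mb A$\\
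\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{BM} Bor G., Montgomery R., $\mathrm G_2$ and the rolling distribution,
\emph{Enseign. Math.} \textbf{55} (2009), 157--196.

\bibitem{CS} \v Cap A., Slov\'ak J., \emph{Parabolic geometries I: Background and
general theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{Cartan} Cartan \'E., Les syst\`emes de Pfaff \`a cinq variables et les
\'equations aux d\'eriv\'ees partielles du second ordre,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{27} (1910), 109--192.

\bibitem{DG} Doubrov B., Govorov A., A new example of a generic $2$-distribution on a
$5$-manifold with large symmetry algebra, arXiv:1305.7297.

\bibitem{DK} Doubrov B., Kruglikov B., On the models of submaximal symmetric rank $2$
distributions in 5D, \emph{Differential Geom. Appl.} \textbf{35} (2014), suppl.,
314--322.

\bibitem{DZ} Doubrov B., Zelenko I., Geometry of rank $2$ distributions with nonzero
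Wilczynski invariants, \emph{J. Nonlinear Math. Phys.} \textbf{21} (2014), 166--187;
section numbers refer to arXiv:1301.2797.

\bibitem{HT} Hwang J.-M., The D., Symmetries of $(2,3,5)$-distributions and associated
Legendrian cone structures, arXiv:2408.11459.

\bibitem{Jacobson} Jacobson N., \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem{KT} Kruglikov B., The D., The gap phenomenon in parabolic geometries,
\emph{J. Reine Angew. Math.} \textbf{723} (2017), 153--215.

\bibitem{Strazzullo} Strazzullo F., \emph{Symmetry analysis of general rank-$3$
Pfaffian systems in five variables}, Ph.D. thesis, Utah State University, 2009.

\bibitem{The} The D., A Cartan-theoretic classification of multiply-transitive
$(2,3,5)$-distributions, arXiv:2205.03387.

\bibitem{Willse} Willse T., Homogeneous real $(2,3,5)$ distributions with isotropy,
\emph{SIGMA} \textbf{15} (2019), 008, 28 pages, arXiv:1807.02734.

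\bibitem{Zelenko} Zelenko I., Fundamental form and the Cartan tensor of
$(2,5)$-distributions coincide, \emph{J. Dyn. Control Syst.} \textbf{12} (2006),
247--276, arXiv:math/0402195.

\end{thebibliography}

\end{document}
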